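\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\supp}{\operatorname{supp}}

\title{Milman's question for smooth bodies:\\ symmetric counterexamples and analytic rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V.~Milman asked whether convex bodies satisfying $K+T=K^\circ+T^\circ$ must be
polar to each other. Segal proved this for pairs of polytopes and found a
non-smooth, non-symmetric counterexample. We show that the answer is negative
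even for origin-symmetric $C^\infty$ bodies of positive curvature, and positive
for real-analytic bodies. A body can be approximated by counterexamples exactly
when its boundary meets the unit sphere. Nevertheless, the answer is positive
for every $T$ when $K$ is a polytope or a typical convex body. In the plane we
determine all smooth, positively curved $K$ for which it is negative.
\end{abstract}

\section{Introduction}
Let $n\ge2$, and let $\Kn$ be the space of convex bodies in $\R^n$ having the
origin as an interior point, with the Hausdorff metric. For $K\in\Kn$ we write
$h_K$ for the support function, $p_K$ for the gauge, and
\[
K^\circ=\{y\in\R^n: h_K(y)\le1\}
\]
for the polar body, so that $h_{K^\circ}=p_K$. The Euclidean unit ball is $B$.
A body is of class $C^\infty_+$ if its boundary is $C^\infty$ with positive
curvature. This class is closed under polarity (see \cite{schneider} for
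background).

Polarity is known to be determined, up to linear maps, by its order properties
\cite{AM,BS}. V.~Milman asked whether it is also determined by the equation
\begin{equation}\label{eq:main}
K+T=K^\circ+T^\circ .
\end{equation}
Let us call $K$ \emph{rigid} if the trivial solution $T=K^\circ$ is the only
solution of \eqref{eq:main} in $\Kn$. Segal \cite{segal} proved that
\eqref{eq:main} has no non-trivial solution in which both bodies are polytopes.
He also showed that non-rigid bodies exist. His examples are infinite polygons,
and their bodies of revolution, with $K^\circ=K-s$ for some $s\ne0$. They are
neither smooth nor origin-symmetric. A related line of work concerns continued
fractions of convex bodies \cite{molchanov}. Molchanov and Reitzner
\cite[Theorem 3.3]{MR} proved that $K^\circ=K+Q$ has exactly one solution for
every $Q\in\Kn$. In our terms these solutions, which all lie in $B$, are rigid.

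Our first result shows that neither symmetry nor smoothness restores
uniqueness, and it identifies the closure of the set of counterexamples.

\begin{theorem}\label{thm:smooth}
For $K_0\in\Kn$ the following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item The boundary of $K_0$ meets $\Sn$.
\item $K_0$ is a limit of non-rigid bodies.
\item There are $C^\infty_+$ bodies $K_j\to K_0$ and $T_j\to K_0^\circ$ with
$K_j+T_j=K_j^\circ+T_j^\circ$ and $T_j\ne K_j^\circ$.
\end{enumerate}
If $K_0$ is origin-symmetric, the bodies in (iii) can be chosen
origin-symmetric.
\end{theorem}

In particular, there are smooth symmetric counterexamples arbitrarily close to
$B$ in every dimension. The regularity cannot be raised from $C^\infty$ to
analytic.

\begin{theorem}\label{thm:analytic}
If $K,T\in\Kn$ have real-analytic boundaries and satisfy \eqref{eq:main}, then
$T=K^\circ$.
\end{theorem}

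No curvature assumption is made here, and analyticity of just one of the bodies
is not enough (Remark~\ref{rem:examples}). For polytopes, in contrast, a
hypothesis on one body suffices.

\begin{theorem}\label{thm:polytope}
If $K\in\Kn$ has only finitely many extreme points outside $B$, then $K$ and
$K^\circ$ are rigid. In particular, polytopes, bodies contained in $B$ and
bodies containing $B$ are rigid. The rigid bodies form a dense $G_\delta$
subset of $\Kn$.
\end{theorem}

For smooth planar bodies we give a complete answer. Write $h(\theta)$ for the
support function of $K$, and $R=h+h''$ for its radius of curvature. A
\emph{crossing arc} is a component of $\{h'\ne0\}$ whose endpoints can be
labelled $\theta_-,\theta_+$ so that $h(\theta_-)<1<h(\theta_+)$.

\begin{theorem}\label{thm:plane}
Let $K\in\mathcal K^2$ be of class $C^\infty_+$.
\begin{enumerate}[label=(\alph*),nosep]
\item $K$ is non-rigid if and only if some crossing arc satisfies
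$R(\theta_-)\le1\le R(\theta_+)$.
\item Equation \eqref{eq:main} has a solution $T\ne K^\circ$ with $C^\infty$
boundary if and only if some crossing arc satisfies
$h''(\theta_-)=h''(\theta_+)=0$. In this case $T$ can be chosen of class
$C^\infty_+$.
\end{enumerate}
\end{theorem}

For $n\ge3$ we obtain sufficient conditions (Proposition~\ref{prop:glue}) and
necessary ones (Proposition~\ref{prop:necessary}), but not an exact criterion.

Milman also asked whether $K+K^\circ=T+T^\circ$ forces $T\in\{K,K^\circ\}$.
Segal \cite{segal} disproved this using an off-center ball. A change of sign in
our construction gives symmetric examples.

\begin{theorem}\label{thm:second}
Let $K_0\in\Kn$ and assume that $\partial K_0$ meets $\Sn$. There are
$C^\infty_+$ bodies $K_j,T_j\to K_0$, origin-symmetric if $K_0$ is, such that
$K_j+K_j^\circ=T_j+T_j^\circ$ and $T_j\notin\{K_j,K_j^\circ\}$.
\end{theorem}

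All the proofs use the map that sends a normal vector to the direction of its
support point. Segal observed that $h_K-p_K$ increases under this map, and that
the difference of two solutions changes sign. We add a quantitative bound on
that difference and a local analysis at the fixed points. The counterexamples
are obtained by transporting a small bump along an orbit. Extending a solution
from a fundamental domain in this way is classical in the theory of functional
equations \cite{kuczma}, and we control higher derivatives by the fibre
contraction argument of Hirsch and Pugh \cite{HP}.

\section{Polytopes}
Put $L=T^\circ$ and $F_K=h_K-p_K$. Then \eqref{eq:main} says that $F_K=F_L$,
and the trivial solution is $L=K$. Whenever $F_K=F_L$ we write
\[
F=F_K=F_L,\qquad \Delta=h_K-h_L=p_K-p_L .
\]
Passing to $K^\circ,L^\circ$ replaces $F$ by $-F$ and leaves $\Delta$
unchanged. Thus $K$ is rigid if and only if $K^\circ$ is.

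For $N\in\Kn$ and non-zero $u,v\in\R^n$ we have
\begin{equation}\label{eq:young}
\ip uv\le h_N(u)\,p_N(v),
\end{equation}
with equality exactly when $v/p_N(v)$ is a support point of $N$ with normal
$u$. Hence $h_Np_N\ge1$ on $\Sn$. We call $e\in\Sn$ \emph{critical} for $N$ if
$h_N(e)p_N(e)=1$. In that case $F_N(e)=r-1/r$, where $r=h_N(e)$.

The next lemma is a quantitative form of the two lemmas in
\cite[Section 2]{segal}.

\begin{lemma}\label{lem:step}
Let $N,N'\in\Kn$, let $w$ be a support point of $N$ with normal $u\in\Sn$, and
let $v=w/|w|$. Then
\begin{equation}\label{eq:step}
F_N(v)-F_N(u)\ge\tfrac12|w|\,|u-v|^2,\qquad
\frac{h_N(u)}{h_{N'}(u)}\le\frac{p_{N'}(v)}{p_N(v)} .
\end{equation}
\end{lemma}
\begin{proof}
We have $F_N(v)\ge|w|-1/|w|$ and $F_N(u)\le h_N(u)-1/h_N(u)$. Since
$|w|\ge h_N(u)$, the difference is at least $|w|-h_N(u)=|w|(1-\ip uv)$. The
second inequality follows from
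$h_N(u)p_N(v)=\ip uv\le h_{N'}(u)p_{N'}(v)$.
\end{proof}

Suppose that $F_K=F_L$ and $\Delta(u_0)\neq0$. Given $u_k\in\Sn$, let $N_k$ be
that one of $K,L$ whose support function is larger at $u_k$. Choose an extreme
point $w_k$ of $N_k$ with normal $u_k$, and put $u_{k+1}=w_k/|w_k|$. We call
$(u_k)$ an \emph{ascending sequence}.

\begin{lemma}\label{lem:orbit}
The numbers $\Delta(u_k)$ are non-zero and alternate in sign, $F(u_k)$ is
strictly increasing, and $|u_{k+1}-u_k|\to0$. There is $r>1$ such that
$|w_k|\to r$, and every accumulation point $e$ of $(u_k)$ is critical for both
bodies, with $h_K(e)=h_L(e)=r$. Moreover,
\begin{equation}\label{eq:rate}
\liminf_{k\to\infty}|\Delta(u_k)|^{1/k}\ge r^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $h_*=\min(h_K,h_L)$ and $p_*=\min(p_K,p_L)=h_*-F$. The second inequality in
\eqref{eq:step}, with $N=N_k$ and $N'$ the other body, shows that $\Delta$
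changes sign and that
\begin{equation}\label{eq:growth}
\frac{|\Delta(u_{k+1})|}{p_*(u_{k+1})}\ge\frac{|\Delta(u_k)|}{h_*(u_k)} .
\end{equation}
In particular $u_{k+1}\ne u_k$. By the first inequality, $F(u_k)$ is strictly
increasing and $\sum|u_{k+1}-u_k|^2<\infty$. Define $r>0$ by
$r-1/r=\lim F(u_k)$.

Let $e$ be an accumulation point. The alternation of signs gives $\Delta(e)=0$.
Passing to the limit in $h_{N_k}(u_k)p_{N_k}(u_{k+1})=\ip{u_k}{u_{k+1}}$ shows
that $e$ is critical for both bodies, and the value of $F(e)$ gives
$h_K(e)=r$. Consequently
\[
\Delta(u_k)\to0,\qquad h_*(u_k)\to r,\qquad p_*(u_k)\to1/r,\qquad |w_k|\to r,
\]
and \eqref{eq:growth} implies \eqref{eq:rate}. If $r\le1$, then $F(u_k)\le0$,
that is $h_*(u_k)\le p_*(u_k)$, for all $k$. By \eqref{eq:growth} the positive
sequence $|\Delta(u_k)|/h_*(u_k)$ would then be non-decreasing, although it
tends to zero.
\end{proof}

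\subsection{Proof of Theorem \ref{thm:polytope}}
If $K$ is not rigid, there is an ascending sequence. Every second $w_k$ is an
extreme point of $K$. These points are distinct because $F(u_k)$ is strictly
increasing, and they eventually lie outside $B$ because $r>1$. This proves the
first two assertions.

Next, $\max_{\Sn}F_K=\varrho-1/\varrho$ with $\varrho=\max_{w\in K}|w|$, and
similarly for $-F_K$ and $K^\circ$. So $F_K$ determines the smallest centered
ball containing $K$ and the largest one contained in $K$. By Blaschke's
selection theorem and the continuity of polarity, the sets
\[
\{K\in\Kn:\ F_L=F_K\text{ and }\|h_K-h_L\|_{C(\Sn)}\ge1/j
\text{ for some }L\in\Kn\}
\]
are therefore closed. The complement of their union is the set of rigid bodies.
It is dense because it contains the polytopes. \qed

\section{Analytic bodies}
We write $\nabla$ for the gradient of a $1$-homogeneous function on $\R^n$, and
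$\nabla_S$ for the gradient on the sphere. Near $e\in\Sn$ we use the chart
$x\mapsto(e+x)/|e+x|$, $x\in e^\perp$.

\begin{lemma}\label{lem:critical}
Let $N\in\Kn$. Assume that $F_N$ is differentiable at $e\in\Sn$ and
$\nabla_SF_N(e)=0$. Then $e$ is critical for $N$, and $h_N,p_N$ are
differentiable at $e$.
\end{lemma}
\begin{proof}
The subdifferentials of $h_N$ and $p_N$ at $e$ differ by the translation
$\nabla F_N(e)=F_N(e)e$. If $p_N(e)e+\xi$, with $\xi\perp e$, is a subgradient
of $p_N$, then $h_N(e)e+\xi$ is a subgradient of $h_N$. The first vector lies
in $N^\circ$ and the second in $N$, so $1\ge h_N(e)p_N(e)+|\xi|^2$. Hence
$h_N(e)p_N(e)=1$ and $\xi=0$.
\end{proof}

Where $h_N$ is differentiable, put $\phi_N(u)=\nabla h_N(u)/|\nabla h_N(u)|$.
If $p_N$ is differentiable at $v=\phi_N(u)$, the equality case of
\eqref{eq:young} gives
\begin{equation}\label{eq:contact}
p_N(v)=\frac1{|\nabla h_N(u)|},\qquad \nabla p_N(v)=\frac u{h_N(u)} .
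\end{equation}
Suppose that $h_N$ and $p_N$ are smooth near a critical direction $e$. Let
$r=h_N(e)$, and let $M_N=D^2h_N(e)|_{e^\perp}$ be the matrix of principal radii
of curvature. We have $\nabla h_N(e)=re$ and $\nabla p_N(e)=e/r$.
Differentiating $\phi_N$ and the second identity in \eqref{eq:contact} at $e$,
we see that $M_N$ is invertible, hence positive definite, and that
\begin{equation}\label{eq:hessians}
D\phi_N(e)=M_N/r,\qquad D^2p_N(e)|_{e^\perp}=M_N^{-1}.
\end{equation}

\begin{lemma}\label{lem:flat}
Let $F_K=F_L$. Assume that $h_K,h_L,F$ are $C^\infty$ near $e$ and that
$\nabla_SF(e)=0$. Then $M_K=M_L$, and $\Delta$ vanishes to infinite order at
$e$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:critical}, $e$ is critical for both bodies, and $F(e)$
determines the common value $r=h_K(e)=h_L(e)$. By \eqref{eq:hessians},
$M_K-M_K^{-1}=M_L-M_L^{-1}$. Since $t\mapsto t-1/t$ is injective on
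$(0,\infty)$, we get $M_K=M_L$. Put $A=M_K/r$. In the chart, both $\phi_K$ and
$\phi_L$ have the form $Ax+O(|x|^2)$.

The second inequality in \eqref{eq:step}, applied to each of the two bodies,
gives
\[
-\frac{\Delta}{p_K}\bigl(\phi_L(u)\bigr)\ \le\ \frac{\Delta}{h_L}(u)\ \le\
-\frac{\Delta}{p_K}\bigl(\phi_K(u)\bigr).
\]
If the Taylor series of $\Delta$ is non-zero, let $H$ be its homogeneous part
of lowest degree. The two inequalities imply
\[
H(x)=-r^2H(Ax).
\]
Choose coordinates in which $A$ is diagonal, with entries $\lambda_i>0$. The
coefficient $c_\alpha$ of $x^\alpha$ in $H$ satisfies
$(1+r^2\lambda^\alpha)c_\alpha=0$. Thus $H=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:analytic}}
The functions $p_K$ and $h_L=p_T$ are analytic on $\Sn$. Let $re$, with
$e\in\Sn$, be a point of $K$ farthest from the origin. Since $K\subset rB$, the
principal curvatures at $re$ are positive. So the Gauss map is an analytic
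local diffeomorphism there, and $h_K$ is analytic near $e$. Hence $F$ and
$\Delta=h_K-h_L$ are analytic near $e$. The restriction of $F$ to $\Sn$ attains
its maximum at $e$, so Lemma~\ref{lem:flat} gives $h_K=h_L$ near $e$.

The analytic function $u\mapsto p_K(\nabla h_L(u))$ therefore equals $1$ near
$e$, and hence on all of $\Sn$. This says that
$\partial L=\nabla h_L(\Sn)\subset\partial K$, and so $L=K$. \qed

\section{Counterexamples in the smooth setting}
For $K$ of class $C^\infty_+$ we abbreviate $h=h_K$, $p=p_K$ and
$\phi=\phi_K$. The map $\phi$ is a diffeomorphism of $\Sn$ with inverse
$\phi_{K^\circ}$. Its fixed points are the critical directions of $K$, which
are also the zeros of $\nabla_Sh$ and the zeros of $\nabla_SF_K$. At every
other point,
\begin{equation}\label{eq:lyapunov}
h(\phi(u))\ge|\nabla h(u)|>h(u).
\end{equation}

\subsection{Transporting a perturbation}
If $f\in C^\infty(\Sn)$ has small $C^2$ norm, then $h+f$ is the support
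function of a $C^\infty_+$ body $K_f$ \cite[Section 2.5]{schneider}. Define
\[
Pf=p_{K_f}-p .
\]
For $\sigma=\pm1$ we want to solve $f=\sigma Pf$. The sign $\sigma=1$
corresponds to \eqref{eq:main}, and $\sigma=-1$ to Milman's second question.

We denote by $j^mf(u)$ the $m$-jet of $f$ at $u$. In a chart we write it as
$z=(z_0,\dots,z_m)$, where $z_i$ is the $i$-th derivative. The $C^m$ norm of
$f$ is $\max_u|j^mf(u)|$, for a fixed norm on the jet bundle.

\begin{lemma}\label{lem:jets}
\begin{enumerate}[label=(\alph*),nosep]
\item We have $\supp Pf\subset\phi(\supp f)$. If $f$ and $g$ have disjoint
supports, then $P(f+g)=Pf+Pg$.
\item For $m\ge1$ there is a smooth map $G_m$, with $G_m(u,0)=0$, such that
\[
j^m(Pf)\bigl(\phi_{K_f}(u)\bigr)=G_m\bigl(u,j^mf(u)\bigr).
\]
It is defined whenever the components of $z$ of order at most two are small,
with a bound independent of $m$. For $m\ge3$, its top component is affine in
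$z_m$.
\item Let $e$ be critical, $r=h(e)$ and $A=M_K/r$. Then $\partial_zG_m(e,0)$ is
block triangular, with diagonal blocks
\[
z_i\mapsto-r^{-2}\,z_i(A^{-1}\cdot,\dots,A^{-1}\cdot),\qquad 0\le i\le m .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:contact}, the point $v=\phi_{K_f}(u)$ and the jet $j^1p_{K_f}(v)$
are smooth functions of $u$ and $j^1f(u)$. In particular, for $u\notin\supp f$
we have $v=\phi(u)$ and $Pf(v)=0$. Since both maps are bijections,
$\phi_{K_f}(\supp f)=\phi(\supp f)$, and (a) follows.

Each further derivative with respect to $v$ is obtained by differentiating with
respect to $u$ and composing with $(D\phi_{K_f}(u))^{-1}$. This inverse is a
smooth function of $u$ and $j^2f(u)$. By induction, $j^mp_{K_f}(v)$ is a smooth
function of $u$ and $j^mf(u)$, affine in the top derivative when $m\ge3$.
Subtracting $j^mp(v)$ gives (b).

We have $p_{K_{tf}}(v)=\max_u\ip uv/(h+tf)(u)$, and for $t=0$ the maximum is
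attained only at $u=\phi^{-1}(v)$. Therefore
\[
\frac{d}{dt}\Big|_{t=0}P(tf)=-p\cdot\Bigl(\frac fh\circ\phi^{-1}\Bigr).
\]
Since $P(0)=0$, the map $\partial_zG_m(e,0)$ is the action of this linear
operator on $m$-jets at $e$. Now (c) follows from $p(e)/h(e)=r^{-2}$ and
$D\phi(e)=A$.
\end{proof}

\begin{proposition}\label{prop:forward}
Let $e$ be critical with $r=h(e)>1$, and put $M=M_K$. Let $C\subset\Sn$ be a
compact set with $\phi^k(C)\to\{e\}$ as $k\to\infty$. Assume either that all
eigenvalues of $M$ exceed $1$, or that $n=2$, $\sigma=1$ and $M=1$.

Then there is $c>0$ with the following property. For every smooth $f_0$
supported in $C$ with sufficiently small $C^2$ norm, the functions
$f_{k+1}=\sigma Pf_k$ are defined for all $k\ge0$, and
\[
\|f_k\|_{C^2}\le c\|f_0\|_{C^2},\qquad \|f_k\|_{C^0}\to0 .
\]
If $M=rI$, then $\|f_k\|_{C^m}\to0$ for every $m$.
\end{proposition}
\begin{proof}
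The function $f_k$ is supported in $\phi^k(C)$. By Lemma~\ref{lem:jets}(b), a
fixed number of steps multiplies a small $C^2$ norm by a bounded factor. We may
therefore assume that all the supports lie in a prescribed neighborhood of $e$.
By Lemma~\ref{lem:jets}(c), the spectral radius of $\partial_zG_m(e,0)$ is
\begin{equation}\label{eq:spectral}
r^{-2}\max\bigl(1,\ r^m\|M^{-1}\|^m\bigr).
\end{equation}

\smallskip\noindent\emph{Case 1: all eigenvalues of $M$ exceed $1$.}
For $m=2$ the number \eqref{eq:spectral} is less than $1$. So there are a norm
on $2$-jets and $q<1$ such that $|G_2(u,z)|\le q|z|$ for $(u,z)$ near $(e,0)$.
Since $\phi_{K_{f_k}}$ is onto, in this norm
$\|f_{k+1}\|_{C^2}\le q\|f_k\|_{C^2}$.

Suppose in addition that $M=rI$. Let $m\ge3$, and assume inductively that
$\|f_k\|_{C^{m-1}}\to0$. The top component of $G_m$ has the form
$\Lambda(u,z')z_m+\beta(u,z')$, where $z'=(z_0,\dots,z_{m-1})$,
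$\Lambda(e,0)=-r^{-2}\mathrm{Id}$ and $\beta(u,0)=0$. Thus, for a fixed
$q'\in(r^{-2},1)$ and all large $k$,
\[
\|D^mf_{k+1}\|_\infty\le q'\|D^mf_k\|_\infty+o(1).
\]
It follows that $\|f_k\|_{C^m}\to0$. No smallness of the higher derivatives of
$f_0$ was needed.

\smallskip\noindent\emph{Case 2: $n=2$, $\sigma=1$ and $M=1$.}
We use the angle as a coordinate and put $\varepsilon=\|f_0\|_{C^2}$. For $m=1$
the number \eqref{eq:spectral} equals $1/r$, and also $\phi'(e)=1/r$. So there
is $q<1$ such that the support of $f_k$ lies within $O(q^k)$ of $e$, and
$\|f_k\|_{C^1}=O(\varepsilon q^k)$, for as long as the $C^2$ norms stay small.

Put $\ell=\log(1+z_2)$. Its value after one step is a smooth function
$g(u,z_0,z_1,\ell)$, with $g(u,0,0,0)=0$. If $f(e)=f'(e)=0$, then $e$ is
critical for $K_f$, with radius of curvature $1+f''(e)$. By
\eqref{eq:hessians}, $1+(Pf)''(e)=1/(1+f''(e))$. Hence $g(e,0,0,\ell)=-\ell$,
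and so
\[
|g(u,z_0,z_1,\ell)|\le(1+c_1|u-e|)\,|\ell|+c_1(|z_0|+|z_1|).
\]
The numbers $\ell_k=\|\log(1+f_k'')\|_\infty$ thus satisfy
$\ell_{k+1}\le(1+c_2q^k)\ell_k+c_2\varepsilon q^k$. This gives
$\ell_k\le c_3\varepsilon$, with $c_3$ independent of $k$ and $\varepsilon$.
For small $\varepsilon$ the iteration can therefore be continued indefinitely.
\end{proof}

\begin{proposition}\label{prop:glue}
Let $K$ be of class $C^\infty_+$. Let $C\subset\Sn$ be a closed cap of positive
radius on which $h<1<h\circ\phi$, and assume that $\phi^k(C)\to\{e_\pm\}$ as
$k\to\pm\infty$. Let $r_\pm=h(e_\pm)$, and let $M_\pm$ be the matrices of
principal radii at $e_\pm$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $M_\pm=r_\pm I$, then for either sign $\sigma$ there are $C^\infty_+$
bodies $L\ne K$, arbitrarily close to $K$, with $h_L-h=\sigma(p_L-p)$. They can
be chosen origin-symmetric if $K$ is.
\item If $M_-<I<M_+$, or if $n=2$ and $M_-\le1\le M_+$, then $K$ is not rigid.
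\end{enumerate}
\end{proposition}
\begin{proof}
In (b) we take $\sigma=1$. By \eqref{eq:lyapunov}, $r_-<1<r_+$. Also, $h$
crosses the level $1$ at most once along an orbit, so the sets $\phi^k(C)$,
$k\in\mathbb Z$, are pairwise disjoint.

Take a smooth $f_0\ne0$ supported in $C$ with small $C^2$ norm.
Proposition~\ref{prop:forward} defines $f_k$ for $k>0$. It also applies to
$K^\circ$, whose map is $\phi^{-1}$ and whose data at $e_-$ are $1/r_-$ and
$M_-^{-1}$. Let $P^*$ be the operator associated with $K^\circ$. The bipolar
theorem gives $P(P^*g)=g$. Put $g_0=\sigma f_0$, $g_{k+1}=\sigma P^*g_k$ and
$f_{-k}=\sigma g_k$. Then
\[
f_{k+1}=\sigma Pf_k,\qquad \supp f_k\subset\phi^k(C),\qquad
\|f_k\|_{C^2}\le c\|f_0\|_{C^2}\qquad(k\in\mathbb Z),
\]
and $\|f_k\|_{C^0}\to0$ as $|k|\to\infty$.

Since the supports are disjoint, the sums $s_j=\sum_{|k|\le j}f_k$ are
uniformly small in $C^2$ and converge uniformly to a function $f$. The bodies
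$K_{s_j}$ converge to a body $L\in\Kn$ with $h_L=h+f$. We have $L\ne K$ because
$f=f_0$ on $C$. By Lemma~\ref{lem:jets}(a),
\[
\sigma Ps_j=\sum_{k=-j+1}^{j+1}f_k .
\]
Letting $j\to\infty$ gives $\sigma(p_L-p)=f$, which proves (b).

In case (a) we have $\|f_k\|_{C^m}\to0$ for every $m$, so $s_j\to f$ in every
$C^m$. Thus $f$ is smooth with small $C^2$ norm, and $L$ is of class
$C^\infty_+$. If $K=-K$, shrink $C$ so that $C\cap(-C)=\emptyset$. The sets
$\phi^k(C)$ and $\phi^k(-C)$, $k\in\mathbb Z$, are then all disjoint, and we
replace $f_k(u)$ by $f_k(u)+f_k(-u)$.
\end{proof}

\subsection{The choice of the body}
\begin{lemma}\label{lem:dense}
If $\partial K_0$ meets $\Sn$, then $K_0$ is a limit of $C^\infty_+$ bodies
satisfying the hypotheses of Proposition~\ref{prop:glue}(a). They can be chosen
origin-symmetric if $K_0$ is.
\end{lemma}
\begin{proof}
We have $\min h_{K_0}\le1\le\max h_{K_0}$ on $\Sn$. A small dilation makes both
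inequalities strict, unless $K_0=B$, in which case we pass to a nearby centered
ellipsoid. Next approximate by a $C^\infty_+$ body
\cite[Section 3.4]{schneider}, and perturb its support function $h$ in $C^2$ so
that it is a Morse function on $\Sn$ with $1$ as a regular value. In the
symmetric case we keep $h$ even, by taking its even part and then working on
projective space.

\smallskip\noindent\emph{Step 1: flattening the local extrema.}
Fix a smooth non-decreasing function $\beta$ on $\R$ that is zero on
$(-\infty,0]$, positive on $(0,\infty)$, and equal to $1$ on $[1,\infty)$. For
small $\eta>0$ put $\chi(t)=\beta((t/\eta)^\eta)$. Since $\beta$ is flat at
$0$, the function $\chi$ is smooth on $[0,\infty)$. It vanishes only at $0$,
equals $1$ for $t\ge\eta$, and satisfies $t\chi'(t)=O(\eta)$ uniformly.

Let $e$ be a local extremum of $h$, and put $t=|h-h(e)|$. Let $U$ be the
component of $\{t<\delta\}$ containing $e$. We fix $\delta$ so small that these
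neighborhoods are disjoint, contain no other critical points, and satisfy
$|\nabla_Sh|^2\le ct$. For $\eta<\delta$, define on $U$
\[
\tilde h=h\mp\int_t^\infty(1-\chi(s))\,ds ,
\]
with the minus sign at a maximum and the plus sign at a minimum. Put
$\tilde h=h$ outside these neighborhoods. Then $\tilde h$ is smooth and
$|\tilde h-h|\le\eta$. On $U$ we have $\nabla_S\tilde h=\chi(t)\nabla_Sh$, and
\[
\nabla_S^2\tilde h+\tilde hI
=\chi(t)\bigl(\nabla_S^2h+hI\bigr)+(1-\chi(t))\,hI+O(\eta),
\]
because $\chi'(t)|\nabla_Sh|^2=O(\eta)$. For small $\eta$ this matrix is
positive definite, so $\tilde h$ is the support function of a $C^\infty_+$ body
$K$. The function $\tilde h$ is even if $h$ is, it has the same critical points
as $h$, and $1$ is still a regular value in its range. The local extrema remain
strict, and at each of them $\nabla_S^2\tilde h=0$, that is,
$M_K=\tilde h(e)I$. We now write $h$ for $\tilde h$.

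\smallskip\noindent\emph{Step 2: finding the cap.}
By \eqref{eq:lyapunov}, an orbit of $\phi$ accumulates only at fixed points.
There are finitely many of these, so every orbit converges in both time
directions. A non-constant orbit cannot tend to a local minimum in forward
time, or to a local maximum in backward time. At a saddle $e$ of $h$, the
matrix $D\phi(e)=I+\nabla_S^2h(e)/h(e)$ is positive definite, has eigenvalues
on both sides of $1$, and does not have the eigenvalue $1$. By the stable
manifold theorem \cite{shub}, the points converging to a saddle in either time
direction form a null set.

The open set $D=\{h<1<h\circ\phi\}$ is non-empty, by \eqref{eq:lyapunov} and
because $1$ is a regular value. Hence some $u_0\in D$ converges to a local
maximum $e_+$ in forward time and to a local minimum $e_-$ in backward time.

For small $\delta'$, let $V$ be the component of $\{h\ge h(e_+)-\delta'\}$
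containing $e_+$. Then $\phi(V)\subset V$ by \eqref{eq:lyapunov} and
connectedness, and $e_+$ is the only critical point in $V$. By Dini's theorem
$h\circ\phi^k\to h(e_+)$ uniformly on $V$, so $\phi^k(V)\to\{e_+\}$. The same
argument applies to $e_-$ and $\phi^{-1}$. Any sufficiently small cap
$C\subset D$ around $u_0$ is therefore as required.
\end{proof}

\subsection{Proof of Theorems \ref{thm:smooth} and \ref{thm:second}}
Assume (i). Take $K$ from Lemma~\ref{lem:dense}, and $L$ from
Proposition~\ref{prop:glue}(a) with $\sigma=1$. Then $F_K=F_L$, so $T=L^\circ$
is a non-trivial solution of \eqref{eq:main} of class $C^\infty_+$. This proves
(iii) together with the symmetry assertion, and (iii) clearly implies (ii).

If (i) fails, then, since $\partial K_0$ is connected, one of $K_0$ and $B$
lies in the interior of the other. The same holds for all bodies near $K_0$,
and these are rigid by Theorem~\ref{thm:polytope}. So (ii) fails.

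For Theorem~\ref{thm:second} take $\sigma=-1$ and $T=L$. Then
$h_T+p_T=h_K+p_K$ and $T\ne K$. Since $h(e_+)>1>p(e_+)$, we have
$K\neq K^\circ$. Hence also $T\ne K^\circ$ when $T$ is close enough to $K$.
\qed

\section{Proof of Theorem \ref{thm:plane}}
We begin with two necessary conditions that hold in every dimension. The proof
of the first is a local version of the contraction arguments used for continued
fractions in \cite{molchanov,MR}.

\begin{proposition}\label{prop:necessary}
Let $K$ be of class $C^\infty_+$, and let $L\in\Kn$ satisfy $F_L=F_K$. Let $e$
be an accumulation point of an ascending sequence $(u_k)$, and put $r=h_K(e)$
and $M=M_K$.
\begin{enumerate}[label=(\alph*),nosep]
\item Some eigenvalue of $M$ is at least $1$.
\item If $h_L$ is $C^\infty$ on $\Sn$, then $r$ is an eigenvalue of $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Suppose that $\gamma=\|M\|^2<1$. For $N\in\{K,L\}$ and $x,y\in e^\perp$,
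put
\[
a_N(x)=h_N(e+x)-r,\qquad b_N(y)=p_N(e+y)-1/r .
\]
These functions are non-negative because $e$ is critical for both bodies, and
$a_L-a_K=b_L-b_K$. By \eqref{eq:hessians},
\[
a_K(x)\sim\tfrac12\ip{Mx}x,\qquad b_K(x)\sim\tfrac12\ip{M^{-1}x}x
\qquad(x\to0),
\]
so $a_K\le(\gamma+o(1))b_K$. Inequality \eqref{eq:young} becomes
\begin{equation}\label{eq:local}
\ip xy\le a_N(x)/r+r\,b_N(y)+a_N(x)b_N(y).
\end{equation}
By Lemma~\ref{lem:critical}, $re$ is the only support point of $N$ with normal
$e$. So for each small $x$ equality holds in \eqref{eq:local} for some $y$, and
every such $y$ tends to $0$ with $x$.

Let $X\in[0,\infty]$ and $Y\in[0,1]$ be the smallest numbers such that
\[
1-Y\le\liminf_{x\to0}\frac{a_L}{a_K},\qquad
\limsup_{x\to0}\frac{a_L}{a_K}\le1+X .
\]
Then $b_L\ge(1-\gamma Y-o(1))b_K$. For $0<c<1-\gamma Y$ and small $x$, the
equality case of \eqref{eq:local} gives
\[
\frac{a_L(x)}r\le\ip xy-\frac{rc}2\ip{M^{-1}y}y\le\frac{\ip{Mx}x}{2rc}.
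\]
Hence $1+X\le1/(1-\gamma Y)$, and in particular $X$ is finite. Next,
$b_L\le(1+\gamma X+o(1))b_K$. Substituting $y=Mx/(r(1+\gamma X))$ in
\eqref{eq:local} gives $1-Y\ge1/(1+\gamma X)$. Together,
\[
Y\le\frac{\gamma X}{1+\gamma X}\le\frac X{1+X}\le\gamma Y ,
\]
so $X=Y=0$. Thus $a_L-a_K=b_L-b_K=o(|x|^2)$.

For either body, equality in \eqref{eq:local} now implies
\[
\frac r2\bigl|M^{-1/2}(y-Mx/r)\bigr|^2=o(|x|^2+|y|^2),
\]
that is, $y=Mx/r+o(|x|)$. Once $u_k$ is close enough to $e$, the sequence
therefore converges to $e$, with $\limsup|u_k-e|^{1/k}\le\|M\|/r$. Since
$\Delta(u)=O(|u-e|^2)$, we get $\limsup|\Delta(u_k)|^{1/k}\le\gamma r^{-2}$.
This contradicts \eqref{eq:rate}.

(b) Suppose that $1$ is not an eigenvalue of $A=M/r$. Then $e$ is an isolated
critical direction. The set of accumulation points is connected, since
$|u_{k+1}-u_k|\to0$, so $u_k\to e$. By Lemma~\ref{lem:flat}, both $\phi_K$ and
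$\phi_L$ have derivative $A$ at $e$. Hence $|u_{k+1}-u_k|\ge c|u_k-e|$ for
large $k$. Put $\tau_k=F(e)-F(u_k)>0$. Using $\nabla_SF(e)=0$ and
\eqref{eq:step}, we obtain
\[
\tau_k\le c_1|u_k-e|^2\le c_2(\tau_k-\tau_{k+1})\le c_2\tau_k .
\]
So $\tau_k$, and with it $|u_k-e|$, decays geometrically. As $\Delta$ vanishes
to infinite order at $e$, we get $|\Delta(u_k)|^{1/k}\to0$. This again
contradicts \eqref{eq:rate}.
\end{proof}

\begin{lemma}\label{lem:nocross}
Let $N\in\mathcal K^2$, and let $w$ be a support point of $N$ with normal
$u\in S^1$. No critical direction of $N$ lies strictly inside the shorter arc
from $u$ to $w/|w|$.
\end{lemma}
\begin{proof}
Suppose that such a direction $e$ makes angles $s,t>0$ with $u$ and $w$, where
$s+t<\pi/2$. Put $r=h_N(e)$. Then $|w|\cos t\le r$. Since $re\in N$, we also
have $|w|\cos(s+t)\ge r\cos s$. Thus $\cos(s+t)\ge\cos s\cos t$, which is
false.
\end{proof}

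We now prove Theorem~\ref{thm:plane}.

\smallskip\noindent\emph{Sufficiency.}
Let $J$ be a crossing arc. By Lemma~\ref{lem:nocross}, applied to $K$ and
$K^\circ$, the map $\phi$ is a homeomorphism of $J$. By \eqref{eq:lyapunov} it
moves every point of $J$ towards $\theta_+$. So $\phi^k$ converges to
$\theta_\pm$ as $k\to\pm\infty$, uniformly on compact subsets of $J$. There is
a small closed arc $C\subset J$ on which $h<1<h\circ\phi$. Since
$M_\pm=R(\theta_\pm)$, Proposition~\ref{prop:glue} gives the required solutions
in both (a) and (b).

\smallskip\noindent\emph{Necessity.}
Let $F_L=F_K$ and $\Delta(u_0)\ne0$. By Lemma~\ref{lem:critical}, every
critical direction of $K$ is critical for $L$, and $\Delta$ vanishes there. So
$u_0$ lies in a component $J$ of $\{h'\neq0\}$. The function $F$ has no
critical point in $J$, and hence is strictly monotone on it.

An ascending sequence starting at $u_0$ never hits a critical direction of $K$,
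and by Lemma~\ref{lem:nocross} it never crosses one. It thus stays in $J$. By
Lemma~\ref{lem:orbit} it converges to the endpoint $\theta_+$ at which $F$ is
larger, and $h(\theta_+)>1$. Proposition~\ref{prop:necessary}(a) gives
$R(\theta_+)\ge1$.

Apply the same argument to $K^\circ,L^\circ$, starting from the same $u_0$. The
critical directions are unchanged and $F$ is replaced by $-F$, so the new
sequence converges to the other endpoint $\theta_-$. By \eqref{eq:hessians} we
obtain $1/h(\theta_-)>1$ and $1/R(\theta_-)\ge1$. This proves (a).

If $T=L^\circ$ has $C^\infty$ boundary, then $h_L=p_T$ and $p_L=h_L-F$ are
smooth. Proposition~\ref{prop:necessary}(b), applied to both pairs, gives
$R(\theta_\pm)=h(\theta_\pm)$. This proves (b). \qed

\begin{remark}\label{rem:examples}
For small $\varepsilon>0$, the function
\[
h(\theta)=1+\varepsilon(3\cos2\theta-\cos^32\theta)
\]
defines an origin-symmetric planar body with analytic boundary. Here
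$h'=-6\varepsilon\sin^32\theta$, so \eqref{eq:main} has non-trivial solutions
$T$ of class $C^\infty_+$. By Theorem~\ref{thm:analytic}, none of them is
analytic. On the other hand, every centered ellipse is rigid: a crossing arc
requires semi-axes $a>1>b$, and then $R(\theta_+)=b^2/a<1$.
\end{remark}

\begin{remark}
In the plane, $F_K=F_L$ implies $K=L$ whenever $\{\Delta\neq0\}\cap S^1$ has
finitely many components, for instance when both bodies are semialgebraic.
Otherwise an ascending sequence would cross an endpoint of one of these
components infinitely often. That point would be an accumulation point, hence
critical for both bodies, contrary to Lemma~\ref{lem:nocross}. We do not know
whether the answer to Milman's question is positive for semialgebraic bodies
when $n\ge3$.
\end{remark}

\end{document}
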